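\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Ordering Characterization of\\ Reflexive Interval Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is a \emph{reflexive interval digraph} if each vertex $v$ can be given two intersecting intervals $S_v,T_v$ so that the edges are the pairs $(u,v)$ for which $S_u$ meets $T_v$. Francis, Hell and Jacob characterized these digraphs by a vertex ordering that avoids six structures. We give a short, self-contained proof of their theorem. Avoiding the six structures means exactly that two families of sets are chains under inclusion. Reading these sets as binary numbers gives the left end-points of a representation, and the representation is verified without any case analysis. We also give short proofs that these digraphs are kernel-perfect and that their kernel and absorbing set problems can be solved efficiently.
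\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite digraph, with loops allowed. An \emph{interval representation} of $G$ assigns closed intervals $S_v$ and $T_v$ to each $v\in V$ in such a way that
\[
(u,v)\in E\iff S_u\cap T_v\neq\emptyset\qquad\text{for all }u,v\in V.
\]
Digraphs with such a representation are called \emph{interval digraphs}~\cite{sdrw}. A digraph is \emph{reflexive} if it has a loop at each vertex.

A set $X\subseteq V$ is \emph{independent} if no edge joins two distinct vertices of $X$, and \emph{absorbing} if each vertex outside $X$ has an out-neighbour in $X$. A \emph{kernel} is a set with both properties, and $G$ is \emph{kernel-perfect} if all its induced subdigraphs have kernels. Francis, Hell and Jacob~\cite{fhj} showed that the natural problems about these sets are hard for interval digraphs, but become tractable for reflexive ones. Their main structural theorem describes the reflexive interval digraphs by means of a vertex ordering with six forbidden structures.
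\medskip

\noindent\textbf{Our results.} We give a simpler proof of that characterization (Theorem~\ref{thm:ordering} below; Theorem~1 in the arXiv version of~\cite{fhj}). It rests on two observations. First, three of the structures are just the three ways in which two sets of the form $\{u<v:(u,v)\notin E\}$ can be incomparable, and the other three are their reversals. This one equivalence serves both directions of the theorem. Second, if vertex $i$ has weight $2^i$, then the weights of these sets can be used directly as end-points. The proof uses no outside result.

As a supplement, we give short proofs of the algorithmic results of~\cite{fhj} for reflexive interval digraphs. For minimum and maximum kernels the argument also lowers the running time from $O(n(n+m))$ to $O(n^2)$. We do not revisit the results of~\cite{fhj} about other classes, such as the hardness results.
\medskip

\noindent\textbf{Outline of the paper.} After a comparison with earlier work and some notation, Section~\ref{sec:ordering} gives the whole proof of the characterization. Section~\ref{sec:algorithms}, which is not needed for that proof, treats the algorithms. We conclude in Section~\ref{sec:conclusion}.

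\subsection{Literature survey}

Ordering characterizations are known for several subclasses of reflexive interval digraphs, among them interval catch digraphs~\cite{maehara} and adjusted interval digraphs~\cite{fhhr}. Alcantar, Bonomo, Dur\'an and Pardal~\cite{abdp} recently obtained one for interval nest digraphs, and they quote Theorem~\ref{thm:ordering} from~\cite{fhj}.

The proof in~\cite{fhj} is the only earlier proof of Theorem~\ref{thm:ordering} that we know. For necessity it excludes three structures by three separate arguments with inequalities. For sufficiency it uses structures (ii) and (iii) to show that any two out-neighbourhoods, once suitably truncated, are nested. It builds each right end-point from the first later non-neighbour and a fractional count of the neighbours beyond it. It then verifies the representation by a case analysis that compares these first non-neighbours, and in which structure (i) enters. We keep three ideas from that proof: ordering the vertices by points of $S_v\cap T_v$, looking for nested sets, and defining half of the end-points as extrema of the other half. The truncation, the two-part coordinates and the final case analysis are no longer needed.

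Representing a chain of sets by comparisons of numbers is classical. It underlies Ferrers relations and Fishburn's theorem on interval orders~\cite{fishburn,bogart}, and chains of forward neighbourhoods are used for complements of interval graphs in~\cite{cs}. Sen, Das, Roy and West~\cite{sdrw} proved that a digraph is an interval digraph exactly when it is the intersection of two Ferrers digraphs whose union is complete; see also West~\cite{west}. Our chain conditions say that $E\cup\{(u,v):u\geq v\}$ and $E\cup\{(u,v):u\leq v\}$ are Ferrers relations, so sufficiency could be deduced from Lemma~\ref{lem:chain} and their theorem. The work in that theorem lies in fitting two Ferrers representations on one line. We do not use it, because here the binary weights do the fitting.

Kernel-perfectness was proved for interval nest digraphs by Prisner~\cite{prisner}, and the proof in~\cite{fhj} for reflexive interval digraphs uses a criterion of his. Jaffke, Kwon and Telle~\cite{jkt} gave polynomial-time algorithms in a more general setting.

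\subsection{Notation}

The end-points of an interval $I$ are written $l(I)\leq r(I)$. Thus $S_u$ and $T_v$ are disjoint exactly when $r(S_u)<l(T_v)$ or $r(T_v)<l(S_u)$. We write $n=|V|$, and $m$ for the number of edges other than loops. The \emph{reversal} of $G$ has every edge turned around; interchanging the letters $S$ and $T$ in a representation of $G$ gives one of its reversal. A family of sets is a \emph{chain} if, of any two members, one contains the other.

\section{Ordering characterization}\label{sec:ordering}

Table~\ref{tab:forbidden} lists the six structures of~\cite{fhj}. The last three are the reversals of the first three.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l|l}
 & vertices & in $E$ & not in $E$\\ \hline
(i)   & $a<b\leq c<d$ & $(a,d)$        & $(a,b),(c,d)$\\
(ii)  & $a<b\leq c<d$ & $(a,d),(b,c)$  & $(a,c),(b,d)$\\
(iii) & $a<b<c<d$     & $(a,c),(b,d)$  & $(a,d),(b,c)$\\ \hline
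(iv)  & $a<b\leq c<d$ & $(d,a)$        & $(b,a),(d,c)$\\
(v)   & $a<b\leq c<d$ & $(d,a),(c,b)$  & $(c,a),(d,b)$\\
(vi)  & $a<b<c<d$     & $(c,a),(d,b)$  & $(d,a),(c,b)$
\end{tabular}
\caption{The forbidden structures. Unlisted pairs are unrestricted. As in~\cite{fhj}, a vertex without a loop is forbidden as well.}\label{tab:forbidden}
\end{table}

\begin{theorem}[\cite{fhj}]\label{thm:ordering}
A digraph $G=(V,E)$ is a reflexive interval digraph if and only if it is reflexive and some linear ordering of $V$ contains none of the structures (i)--(vi).
\end{theorem}

Given a linear ordering $<$ of $V$, define for each $v\in V$
\[
A_v=\{u<v:(u,v)\notin E\}\qquad\text{and}\qquad B_v=\{u<v:(v,u)\notin E\}.
\]
Reversing $G$ interchanges $A_v$ and $B_v$.

\begin{lemma}\label{lem:chain}
The sets $A_v$ form a chain if and only if none of (i)--(iii) occurs. The sets $B_v$ form a chain if and only if none of (iv)--(vi) occurs.
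\end{lemma}
\begin{proof}
By reversal it suffices to prove the first statement. The sets $A_v$ fail to be a chain exactly when there are vertices $p<q$, $s\in A_p\setminus A_q$ and $t\in A_q\setminus A_p$. Written out, these conditions are
\[
s<p<q,\quad t<q,\quad (s,q)\in E,\quad (s,p),(t,q)\notin E,\quad\text{and }(t,p)\in E\text{ if }t<p.
\]
They force $t\neq s$. In each of the three possible positions of $t$, they are precisely the definition of one structure:
\[
\begin{array}{c|c|l}
\text{position of }t & (a,b,c,d) & \text{structure}\\ \hline
p\leq t & (s,p,t,q) & \text{(i)}\\
s<t<p   & (s,t,p,q) & \text{(ii) with }b<c\\
t<s     & (t,s,p,q) & \text{(iii)}
\end{array}
\]
The only structure not listed, (ii) with $b=c$, is an instance of (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
Suppose that $G$ is reflexive and has an interval representation. Choose points $x_v\in S_v\cap T_v$ and order $V$ by them, breaking ties arbitrarily. If $u<v$, then $l(S_u)\leq x_u\leq x_v\leq r(T_v)$, so $(u,v)\notin E$ exactly when $r(S_u)<l(T_v)$. This last inequality by itself implies $x_u<x_v$, and so $u<v$. Hence
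\begin{equation}\label{eq:key}
u\in A_v\iff r(S_u)<l(T_v)\qquad\text{and, by reversal,}\qquad u\in B_v\iff r(T_u)<l(S_v).
\end{equation}
Thus $A_v$ grows with $l(T_v)$ and $B_v$ grows with $l(S_v)$. Both families are chains, and by Lemma~\ref{lem:chain} no structure occurs.

Conversely, suppose that $G$ is reflexive and that $V=\{1,\ldots,n\}$ contains no structure in its natural order. By Lemma~\ref{lem:chain}, both families are chains. Put $w(X)=\sum_{i\in X}2^i$ and $x_v=2^v-1$, and define
\begin{align*}
l(T_v)&=w(A_v), & r(S_u)&=\max\big(\{x_u\}\cup\{w(A_k):u\notin A_k\}\big),\\
l(S_v)&=w(B_v), & r(T_u)&=\max\big(\{x_u\}\cup\{w(B_k):u\notin B_k\}\big).
\end{align*}
Every subset of $\{1,\ldots,v-1\}$ has weight less than $x_v$, so $S_v$ and $T_v$ are intervals that contain $x_v$.

We check that~\eqref{eq:key} holds for these intervals. If $u\notin A_v$, then $r(S_u)\geq w(A_v)=l(T_v)$ by definition. If $u\in A_v$, then $x_u<2^u\leq w(A_v)$, and by the chain property every $A_k$ that omits $u$ is a proper subset of $A_v$. Hence $r(S_u)<w(A_v)=l(T_v)$. The same argument applies to the sets $B_v$.

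By~\eqref{eq:key}, $S_u$ and $T_v$ are disjoint exactly when $u\in A_v$ or $v\in B_u$, that is, when $u\neq v$ and $(u,v)\notin E$. As $G$ is reflexive, the intervals represent $G$.
\end{proof}

\begin{remark}
The construction works for every ordering that avoids the structures, and the points $x_v\in S_v\cap T_v$ appear in that order. The large numbers are only a device: replacing each end-point by its rank gives a representation of $G$ with end-points in $\{1,\ldots,4n\}$.
\end{remark}

\section{Algorithms for reflexive interval digraphs}\label{sec:algorithms}

Throughout this section, $G$ is a nonempty reflexive interval digraph. Unless stated otherwise, it is given by the sorted list of the $4n$ end-points of a representation, which we may take to be distinct. We use the fact that
\begin{equation}\label{eq:edge}
(u,v)\in E\iff l(T_v)\leq r(S_u)\ \text{ and }\ l(S_u)\leq r(T_v).
\end{equation}
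In particular, both inequalities hold when $u=v$. Statements about dominating sets follow from those about absorbing sets by reversal.

\subsection{Kernel}

The first pass below selects the same vertices as the algorithm of~\cite{fhj}. The verification needs neither induction nor Prisner's criterion.

\begin{theorem}[\cite{fhj}]\label{thm:kernel}
Every reflexive interval digraph is kernel-perfect. Given a representation, a kernel can be found in $O(n)$ time.
\end{theorem}
\begin{proof}
The class is closed under induced subdigraphs, so it suffices to find a kernel of $G$. Scan the vertices $y$ by increasing $r(S_y)$. Select the first one, and afterwards select $y$ if $l(S_y)>r(T_z)$, where $z$ is the most recently selected vertex. Let $z_1,\ldots,z_t$ be the selected vertices. Then
\begin{equation}\label{eq:mono}
r(T_{z_i})<l(S_{z_j})\leq r(T_{z_j})\qquad\text{for }i<j.
\end{equation}
Now start with $K=\emptyset$ and, for $i=t,\ldots,1$, add $z_i$ to $K$ if $r(S_{z_i})<l(T_x)$ for all $x$ already in $K$. With a running minimum, both passes take $O(n)$ time. By this rule and~\eqref{eq:mono}, $K$ is independent.

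Let $y\in V$, and let $z_i$ be the last vertex selected up to and including the turn of $y$. Then $r(S_{z_i})\leq r(S_y)$ and $l(S_y)\leq r(T_{z_i})$. Some $z_j\in K$ with $j\geq i$ has $l(T_{z_j})\leq r(S_{z_i})$, namely $z_i$ itself or a vertex that kept it out of $K$. So $l(T_{z_j})\leq r(S_y)$, and $l(S_y)\leq r(T_{z_j})$ by~\eqref{eq:mono}. Hence $(y,z_j)\in E$, and $K$ is absorbing.
\end{proof}

\subsection{Minimum sized kernel}

Write $u\prec v$ if $r(S_u)<l(T_v)$ and $r(T_u)<l(S_v)$. Since $S_v$ meets $T_v$ for each $v$, this is a strict partial order. By~\eqref{eq:key}, two distinct vertices are non-adjacent exactly when they are comparable under $\prec$. As in~\cite{fhj}, we test a kernel by looking at its consecutive vertices.

\begin{theorem}\label{thm:minkernel}
Given a representation of a reflexive interval digraph, kernels of minimum and of maximum size can be found in $O(n^2)$ time.
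\end{theorem}
\begin{proof}
Add two vertices $\alpha,\omega$, with $S_\alpha=T_\alpha$ to the left and $S_\omega=T_\omega$ to the right of all other intervals. This just adds $\alpha$ and $\omega$ to every kernel. For $u\neq\omega$ let $\mu(u)=\min\{r(S_y):l(S_y)>r(T_u)\}$.

An independent set containing $\alpha$ and $\omega$ has the form $\alpha=v_0\prec\cdots\prec v_k=\omega$, and both end-points of $T_{v_i}$ increase with $i$. So an interval $S_y$ misses every $T_{v_i}$ exactly when it lies strictly between $T_{v_i}$ and $T_{v_{i+1}}$ for some $i$. The set is therefore absorbing if and only if $l(T_{v_{i+1}})\leq\mu(v_i)$ for all $i<k$.

Thus the kernels are the vertex sets of the $\alpha$--$\omega$ paths in the acyclic digraph with edges $(u,v)$ such that $u\prec v$ and $l(T_v)\leq\mu(u)$. This digraph, and a shortest and a longest such path, can be computed in $O(n^2)$ time.
\end{proof}

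\subsection{Minimum absorbing set}

The greedy choice below is that of~\cite{fhj}. We prove it optimal by exhibiting a packing of the same size, a standard method for covering problems (see~\cite{hks}).

\begin{theorem}[\cite{fhj}]\label{thm:absorbing}
Given a representation of a reflexive interval digraph, a minimum absorbing set can be found in $O(n)$ time.
\end{theorem}
\begin{proof}
For $y\in V$, let $f(y)$ be the vertex $x$ with largest $r(T_x)$ among those with $l(T_x)\leq r(S_y)$. Since $y$ is a candidate, $l(S_y)\leq r(T_{f(y)})$. One sweep computes $f$, and $r(T_{f(y)})$ does not decrease as $r(S_y)$ increases. Scan the vertices by increasing $r(S_y)$. Select the first one, and afterwards select $y$ if $l(S_y)>r(T_{f(z)})$, where $z$ is the most recently selected vertex. Let $z_1,\ldots,z_t$ be the selected vertices.

If $z_i$ is the last vertex selected up to and including the turn of $y$, then $l(T_{f(z_i)})\leq r(S_{z_i})\leq r(S_y)$ and $l(S_y)\leq r(T_{f(z_i)})$. So $\{f(z_1),\ldots,f(z_t)\}$ is absorbing. For $i<j$, each out-neighbour $x$ of $z_i$ satisfies $r(T_x)\leq r(T_{f(z_i)})<l(S_{z_j})$, and so is not an out-neighbour of $z_j$. The out-neighbourhoods of $z_1,\ldots,z_t$ are thus pairwise disjoint. As $G$ is reflexive, every absorbing set meets all $t$ of them.
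\end{proof}

\subsection{Maximum independent set}

The underlying undirected graph of $G$ is the complement of the comparability graph of $\prec$. McConnell and Spinrad~\cite{ms} showed that a maximum independent set in the complement of a comparability graph can be found in $O(n+m)$ time. As in~\cite{fhj}, this gives the following.

\begin{corollary}[\cite{fhj}]
A maximum independent set of a reflexive interval digraph can be found in $O(n+m)$ time from its adjacency lists.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

A reflexive digraph is an interval digraph exactly when, in some ordering, the sets $A_v$ form a chain and the sets $B_v$ form a chain. The two chains are represented separately, and the binary weights ensure that both intervals of $v$ contain $2^v-1$. The proof does not say how to find such an ordering. It would be interesting to know whether the chain conditions lead to the simpler recognition algorithm asked for in~\cite{fhj}.

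\end{document}
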